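\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pd}[lem]{Proposition-Definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{re}[lem]{Remark}
\newtheorem{pb}[lem]{Problem}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
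\numberwithin{equation}{section}

\title[Maslov indices and quasitraces]{Maslov indices and quasitraces in $JB^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Maslov indices of an arbitrary bounded symmetric domain of tube type in a Banach space. They correspond to the quasitraces of the associated $JB$-algebra, which we define by Weyl's inequality, and to the odd extremal quasimorphisms of the universal cover of the automorphism group. Each of them gives an index for all continuous paths, from which one recovers a numerical form of the Neeb--{\O}rsted index. This solves a problem of Merigon. For a unital $C^*$-algebra our quasitraces are exactly the normalized $2$-quasitraces. Its unit ball therefore has a Maslov index if and only if no matrix algebra over it is properly infinite, and there is a domain with a Maslov index but no invariant K\"ahler form.
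\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Maslov index first appeared as an intersection number for paths of Lagrangian subspaces \cite{Ar}. The work of Leray and Souriau relates it to a cocycle on triples of Lagrangians (see \cite{CLM}). When three Lagrangians are the graphs of symmetric matrices $a,b,c$, this cocycle is
\begin{equation}\label{chart}
\iota(a,b,c)=s(b-a)+s(c-b)+s(a-c),
\end{equation}
where $s$ is the signature. Clerc and {\O}rsted \cite{CO1}, and then Clerc \cite{Cl} for non-transverse triples, extended it to the Shilov boundary of every finite-dimensional bounded symmetric domain of tube type. Clerc and Koufany \cite{CK} constructed its primitive. The index is an invariant alternating cocycle, and its absolute value is at most its value at $(e,ie,-e)$, which is the rank. This bound gives the Gromov norm of the K\"ahler class \cite{CO2} and the Milnor--Wood inequality. For an irreducible domain the index is essentially unique \cite{BG,BM}.

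In infinite dimension the theory has developed in separate pieces. Booss-Bavnbek and Furutani \cite{BF} defined an index for paths of Lagrangians satisfying a Fredholm condition, and Merigon \cite{Me} extended it to the invertible tripotents of a $JB^*$-triple. Neeb and {\O}rsted \cite{NO} attached to a pairwise transverse triple an element of the fundamental group of the structure group. Over $C^*$-algebras, Bunke and Koch and then Wahl attached to such a triple a class in $K$-theory (see \cite{Wa}). Bounded K\"ahler classes are also known in infinite dimension and finite rank \cite{DLP}. The paper \cite{Me} ends with a problem: to attach a number to the Neeb--{\O}rsted index, and to recover this number from an index for paths.

Behind this problem lies the question of which domains carry a Maslov index, and how many. We answer it for all domains of tube type, with no assumption on the rank. Let $e$ be an invertible tripotent of a $JB^*$-triple $E$. Let $S$ be its connected component among the invertible tripotents, $A$ the $JB$-algebra defined by $e$, and $G$ the identity component of the automorphism group of the open unit ball. A \emph{Maslov index} is a real function on all of $S^3$ with the classical properties above, normalized by $\iota(e,ie,-e)=1$ (Definition~\ref{defM}). A \emph{quasitrace} is a function on $A$ which is a state on each abelian subalgebra, and whose spectral measures satisfy Weyl's inequality (Definition~\ref{defQ}). It is not assumed to be linear, nor invariant under anything.

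\begin{theo}\label{main}
There are canonical affine bijections between:
\begin{enumerate}[(i)]
\item the quasitraces of $A$;
\item the Maslov indices on $S$, modulo coboundaries of bounded invariant functions of two points;
\item the homogeneous quasimorphisms of the universal cover $\wt G$ which change sign under $x\mapsto x^*$, take the value $1$ on the full rotation, and have defect at most $1$.
\end{enumerate}
\end{theo}

Each quasitrace also gives an index for every continuous path in $S$, with no Fredholm condition, and this index solves Merigon's problem (Theorem~\ref{thNO}). A quasitrace exists if and only if $\wt G$ satisfies the Milnor--Wood inequality (Corollary~\ref{MW}).

For a unital $C^*$-algebra, we show that our quasitraces are the normalized $2$-quasitraces of Blackadar and Handelman \cite{BH}. Kaplansky's problem thus asks whether every Maslov index on the unit ball of such an algebra comes from a trace. Its recent negative solution \cite{OA,BR} gives a domain which has a Maslov index but no nonzero invariant $2$-form (Corollary~\ref{exotic}). So the classical construction from the K\"ahler form cannot produce all the indices.

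The existence proof has to work without linearity, without matrices over $A$, and without generic transversality. We adapt the ultrapower construction of \cite{BH} to make transversality generic, and deduce the invariance of \eqref{chart} from Weyl's inequality. In the other direction, we show that an odd quasimorphism is determined by its values on rotations, and that the bound on its defect forces Weyl's inequality. The idea that quasimorphisms give rise to quasi-states comes from the work of Entov and Polterovich \cite{EP} in symplectic topology.

Section 1 recalls the geometry of $S$. Section 2 introduces quasitraces and proves an inversion formula for the signature. The triple index is constructed in Section 3 and the index of a path in Section 4. Theorem~\ref{main} is proved in Section 5. Section 6 treats $C^*$-algebras and the finite-dimensional case.

\begin{nota}
We write $\T$ for the unit circle and $\ori:\T^3\to\{-1,0,1\}$ for its orientation cocycle, so that $\ori(1,i,-1)=1$. For a function $b$ of two variables, $\delta b(x,y,z)=b(x,y)+b(y,z)+b(z,x)$. A tilde denotes a universal cover, or a point of it.
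\end{nota}

\section{$JB^*$-triples and the geometry of the boundary}

The tripotent $e$ makes $E$ a $JB^*$-algebra with unit $e=1$, product $x\circ y=L(x)y=\{x,e,y\}$ and involution $x^*=Q(e)x$, where $Q(x)y=\{x,y,x\}$. Its self-adjoint part is $A$, and every unital $JB$-algebra arises in this way. The invertible tripotents are the unitary elements, $x^*=x^{-1}$. Two of them are \emph{transverse} if their difference is invertible. We put
$$P(x)=2L(x)^2-L(x^2),\qquad L(a,b)=L(a\circ b)+[L(a),L(b)]\quad(a,b\in A).$$

A closed unital subalgebra $C\subset A$ is called \emph{abelian} if the operators $L(c)$, $c\in C$, commute. Then $C\simeq C(X,\rr)$ with $X$ compact. Every element of $A$ lies in an abelian subalgebra, and every unitary element lies in the complexification of one. By the Shirshov--Cohn theorem, the closed subalgebra generated by $1$ and two elements of $A$ is a Jordan algebra of operators \cite[7.2.5]{HS}. We use this to check identities in two variables.

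The following facts are standard; see \cite{Up,NO}.

\begin{enumerate}[(G1)]
\item The Banach--Lie group $G$ acts analytically and transitively on $S$ and preserves transversality. The orbit maps are submersions. The stabilizer of the origin of $E$ consists of isometric triple automorphisms, and its Lie algebra is $\mathfrak k=iL(A)\oplus\Der(A)$. A unitary $x$ with $\nm{x-1}<2$ has the form $\exp(iL(a))1$. Hence the elements
$$\rho(a)=\exp(2\pi iL(a))\in\wt G,\qquad a\in A,$$
generate a group which is transitive on $\wt S$. The \emph{full rotation} $\rho(1)$ is central.

\item The Cayley transform $a\mapsto(a-i)\circ(a+i)^{-1}$ identifies $A$ with the open set of points of $S$ transverse to $e$. We call this set \emph{the chart}. In it $-e$ becomes $0$, and we write $\infty$ for $e$. Two points of the chart are transverse when their difference in $A$ is invertible. The Lie algebra of $G$ consists of the vector fields
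$$x\mapsto b+Tx+P(x)c,\qquad b,c\in A,\quad T\in\mathfrak h=L(A)\oplus\Der(A).$$
Let $N$ be the group of translations $n(b)$. Let $H$ be the connected group with Lie algebra $\mathfrak h$; it consists of linear order automorphisms of $A$. Then $NH$ is the identity component of the stabilizer of $\infty$. The element $j=-\id_E$ of $G$ acts by $a\mapsto-a^{-1}$, and $NHjN$ is a neighbourhood of $j$.

\item The involution $x\mapsto x^*$ acts in the chart by $a\mapsto-a$. We fix a lift $\wt e$ of $e$. The involution lifts to $\wt S$, fixing $\wt e$, and induces an automorphism $g\mapsto g^\theta$ of $\wt G$ which is the identity on $\exp\mathfrak h$.

\item If $C\simeq C(X,\rr)$ is abelian, the fields $b$, $L(b)x$ and $P(x)b$, for $b\in C$, span a copy of $\mathfrak{sl}_2(\rr)\otimes C$. They define a homomorphism from the simply connected group $\mathcal G_C=C(X,\wt{PSL}_2(\rr))$ to $\wt G$.
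\end{enumerate}

By (G1) and (G2), $G$ is transitive on transverse pairs, and $j$ exchanges the two points of the pair $(0,\infty)$.

\section{Quasitraces and the signature}

Let $\tau:A\to\rr$ be a function whose restriction to every abelian subalgebra is a state. For $a\in A$, let $\mu_a$ be the probability measure on $\rr$ such that $\tau(f(a))=\int f\,d\mu_a$ for continuous $f$. A unitary $x$ defines in the same way a measure $\mu_x$ on $\T$. We put
$$\nu(a)=\mu_a(]0,\infty[),\qquad s(a)=\nu(a)-\nu(-a).$$

\begin{defi}\label{defQ}
The function $\tau$ is a \emph{quasitrace} if it satisfies Weyl's inequality
\begin{equation}\tag{W}\label{W}
\nu(a+b)\le\nu(a)+\nu(b),\qquad a,b\in A.
\end{equation}
\end{defi}

\begin{ex}
A tracial state is a quasitrace. Extend it normally to $A^{**}$, and let $p_a$ be the spectral projection of $a$ for $]0,\infty[$. Then $p_{a+b}\wedge(1-p_a\vee p_b)=0$, and the parallelogram law gives $\tau(p_{a+b})\le\tau(p_a\vee p_b)\le\tau(p_a)+\tau(p_b)$.
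\end{ex}

In the rest of this section $\tau$ is a quasitrace. The proof of the next lemma uses only subalgebras generated by $1$ and one element.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item The function $\nu$ is order preserving, lower semicontinuous, and locally constant on invertible elements. In particular, if $a_n\le a$ and $a_n\to a$, then $\nu(a_n)\to\nu(a)$.
\item If $p$ is a projection, $a\in P(p)A$ and $b\in P(1-p)A$, then $\nu(a+b)=\nu(a)+\nu(b)$.
\item The function $\nu$ is invariant under $H$.
\item If $a+b+c=0$, then $|s(a)+s(b)+s(c)|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $a\le b$, then $\nu(a-b)=0$, so $\nu(a)\le\nu(b)$ by \eqref{W}. Hence $\nm{a-b}\le\eps$ implies $\nu(a-\eps)\le\nu(b)\le\nu(a+\eps)$. The remaining assertions follow.

(ii) For large $R$, the closed unital subalgebra generated by $a+b+Rp$ contains $a$, $b$ and $p$, and $\tau$ is a state on it.

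(iii) The group $H$ is generated by elements $T$ with $\nm{T^{\pm1}-\id}\le\frac12$. Let $b\ge0$ and $f=\min(b/\eps,1)$. Then $Tb\ge\eps Tf\ge\eps(f-\frac12)$, so $\nu(Tb)\ge\nu(b-\eps/2)$. Letting $\eps\to0$, and arguing in the same way with $T^{-1}$, we get $\nu(Tb)=\nu(b)$. For arbitrary $a$ this gives $\nu(Ta)\le\nu(Ta_+)=\nu(a)$. Equality follows by symmetry.

(iv) Apply \eqref{W} to $\eps-b$ and $\eps-c$ and let $\eps\downarrow0$. This gives $\nu(b)+\nu(c)\le1+\nu(-a)$. Also $\nu(a)\le\nu(-b)+\nu(-c)$. Adding, we get $s(a)+s(b)+s(c)\le1$. The lower bound follows by changing all signs.
\end{proof}

Invertible elements need not be dense in $A$. We remedy this by an ultrapower, following \cite[I.4]{BH}. Let $\omega$ be a free ultrafilter on $\mathbb N$. On $\mathcal A=\ell^\infty(\mathbb N,A)$ put $\tau((a_n))=\lim_\omega\tau(a_n)$. This function is a state on every abelian subalgebra, and
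$$\nu((a_n))=\sup_{\eps>0}\,\lim_\omega\nu(a_n-\eps).$$
So it is again a quasitrace. The set
$$J=\{a\in\mathcal A\mid\nu(a)=\nu(-a)=0\}=\{a\in\mathcal A\mid\tau(a^2)=0\}$$
is a closed subspace, by \eqref{W} and Lemma~\ref{basic}(i). It is invariant under the group $H$ of $\mathcal A$, hence under $L(\mathcal A)$ and $\Der(\mathcal A)$. Therefore
$$M=\mathcal A/J$$
is a unital $JB$-algebra. Constant sequences give a unital homomorphism $A\to M$, and every derivation of $A$ induces a derivation of $M$.

By \eqref{W}, $\nu(a+u)=\nu(a)$ for $u\in J$. Thus $\nu$, the measures $\mu_a$ and $\tau$ descend to $M$. There $\tau$ is a state on singly generated subalgebras and satisfies \eqref{W}, so Lemma~\ref{basic} holds in $M$. We write $S_M$ and $G_M$ for the boundary component and the group attached to $M$.

Let $C_n\simeq C(X_n,\rr)$ be abelian subalgebras of $A$, and let $\mu_n$ represent $\tau$ on $C_n$. Given a bounded sequence $f_n\in L^\infty(X_n,\mu_n)$, choose $g_n\in C_n$ with $\nm{g_n}\le\nm{f_n}_\infty$ and $\nm{f_n-g_n}_{L^2}\to0$. The class of $(g_n)$ in $M$ does not depend on this choice. We obtain a unital homomorphism
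\begin{equation}\label{Pi}
\Pi:\prod_nL^\infty(X_n,\mu_n)\to M,\qquad\tau(\Pi(f_n))=\lim_\omega\int f_n\,d\mu_n .
\end{equation}
It agrees with the quotient map on $\prod C_n$. We extend it to complex functions by linearity.

\begin{lem}\label{dense}
For every projection $p\in M$, the invertible elements of the algebra $P(p)M$ are dense in it. The chart is dense in $S_M$.
\end{lem}

\begin{proof}
Let $c\in P(p)M$ be the class of $(c_n)$, and put $q=\Pi(1_{\{|c_n|>\eps\}})$. This projection satisfies $q\le c^2/\eps^2$, so $q\le p$. The element $c\circ q+\eps(p-q)$ is invertible in $P(p)M$ and lies within $2\eps$ of $c$.

By (G1), a point $y\in S_M$ is obtained from $1$ by finitely many operators $\exp(iL(a))$. So it lifts to a sequence of unitaries $y_n$. Choose a Borel map $f:\T\to\T$ which is uniformly close to the identity and omits a neighbourhood of $1$. Then $\Pi(f(y_n))$ is unitary, transverse to $1$, and close to $y$.
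\end{proof}

Let $p$ be a projection of $M$ and $q=1-p$. Write $c=c_p+c'+c_q$ for the Peirce decomposition of $c\in M$, with $c_p=P(p)c$ and $c_q=P(q)c$. If $c_p$ is invertible in $P(p)M$, the \emph{Schur complement} of $c$ is
$$c/p=c_q-P(c')c_p^{-1}\in P(q)M.$$

\begin{lem}\label{schur}
\begin{enumerate}[(i)]
\item We have $\nu(c)=\nu(c_p)+\nu(c/p)$. If $c$ is invertible, then $c/p$ is invertible in $P(q)M$, with inverse $P(q)c^{-1}$.
\item If $g\in M$ is invertible, then $\nu(P(g)c)=\nu(c)$ for all $c\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We compute in the operator algebra generated by $1$, $p$ and $c$. Put $u=-2c_p^{-1}\circ c'$. The element $\exp(2L(u,p))$ of $H$ acts there by $x\mapsto(1+up)x(1+pu)$, and it maps $c$ to $c_p+c/p$. Now apply Lemma~\ref{basic}(ii) and (iii). The second assertion is the formula for the inverse of a block matrix.

(ii) Since $P(|g|)\in H$, we may assume that $g=p-q$. Then $P(g)$ changes the sign of $c'$ and fixes $c_p$ and $c_q$. So (i) gives the result when $c_p$ is invertible. By Lemma~\ref{dense}, every $c$ is a limit from below of elements with this property. As $P(g)$ preserves the order, Lemma~\ref{basic}(i) concludes the proof.
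\end{proof}

\begin{pro}[Inversion formula]\label{inv}
If $a,b\in M$ are invertible, then
$$s(a^{-1}-b^{-1})=s(b-a)+s(a)-s(b).$$
\end{pro}

\begin{proof}
It suffices to prove that
\begin{equation}\label{nuinv}
\nu(a^{-1}-b^{-1})=\nu(b-a)+\nu(a)-\nu(b).
\end{equation}
We use the identity
\begin{equation}\label{resolv}
P(a)(a^{-1}-b^{-1})=h-P(h)b^{-1},\qquad h=b-a.
\end{equation}

Suppose first that $h$ is invertible. Then so is $a^{-1}-b^{-1}$. After applying $P(|h|^{-1/2})$ to $a$ and $b$, we may assume that $h=q-p$ with $p,q$ complementary projections. Put $c=a+q=b+p$. Adding the same small element to $a$ and $b$ changes no term of \eqref{nuinv}. By Lemma~\ref{dense} we may therefore assume that $c$ is invertible, and that $c_p$ and $c_q$ are invertible in their corners.

By \eqref{resolv} for the pair $(a,c)$ and Lemma~\ref{schur}, we have $\nu(a^{-1}-c^{-1})=\nu(q-(c/p)^{-1})$. This is the mass of $]-\infty,0[\,\cup\,]1,\infty[$ for the spectral measure of $c/p$ in $P(q)M$. Since $c/p-q=a/p$, we get
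$$\nu(a^{-1}-c^{-1})=\nu(q)-\nu(c/p)+\nu(a/p)=\nu(q)-\nu(c)+\nu(a).$$
In the same way, $\nu(c^{-1}-b^{-1})=\nu((c/q)^{-1}-p)$ is the mass of $]0,1[$ for $c/q$. Since $c/q-p=b/q$ is invertible in $P(p)M$,
$$\nu(c^{-1}-b^{-1})=\nu(c/q)-\nu(b/q)=\nu(c)-\nu(b).$$
Now \eqref{W} gives the inequality $\le$ in \eqref{nuinv}. Add to it the inequality with $a$ and $b$ exchanged. Both sides of the sum equal $1$, so both inequalities are equalities.

In general, choose $b_n\le b$ with $b_n\to b$ and $b_n-a$ invertible. The derivative of inversion at $x$ is $-P(x^{-1})$, so $b_n^{-1}\ge b^{-1}$ for large $n$. By Lemma~\ref{basic}(i) we can pass to the limit in \eqref{nuinv}.
\end{proof}

\section{The triple index}

By a \emph{cocycle} we mean an alternating $G$-invariant function $\iota:S^3\to\rr$ such that
\begin{equation}\label{coc}
\iota(x,y,z)=\iota(x,y,w)+\iota(y,z,w)+\iota(z,x,w).
\end{equation}

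\begin{defi}\label{defM}
A \emph{Maslov index} is a cocycle such that, for all $x,y,z\in S$,
$$\iota(x^*,y^*,z^*)=-\iota(x,y,z),\qquad|\iota(x,y,z)|\le\iota(e,ie,-e)=1.$$
Two Maslov indices are \emph{equivalent} if their difference is $\delta b$, where $b:S^2\to\rr$ is bounded, alternating and $G$-invariant.
\end{defi}

No regularity is assumed. A function $b$ as above vanishes on transverse pairs, because $G$ can exchange their two points. So equivalent indices agree on pairwise transverse triples.

\begin{theo}\label{exist}
Let $\tau$ be a quasitrace on $A$. There is a Maslov index $\iota_\tau$ which is given by \eqref{chart} in the chart and has the following property. If $C\simeq C(X,\rr)$ is an abelian subalgebra, $\mu$ represents $\tau$ on $C$, and $x,y,z\in S$ lie in $C+iC$, then
\begin{equation}\label{ab}
\iota_\tau(x,y,z)=\int_X\ori(x(\xi),y(\xi),z(\xi))\,d\mu(\xi).
\end{equation}
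\end{theo}

\begin{proof}
We first construct the index on $S_M$. Let $\iota_0$ be the function \eqref{chart} on $M^3$. It is alternating and satisfies \eqref{coc}. By Lemma~\ref{basic}, it is invariant under $N$ and $H$ and bounded by $1$. By Proposition~\ref{inv}, it is invariant under $j$ on triples of invertible elements. A point of the chart is invertible exactly when $j$ maps it into the chart. Hence an element of $NHjN$ preserves $\iota_0$ on every triple of the chart which it maps into the chart.

Fix $x,y,z\in S_M$, and let $\Omega$ be the set of $g\in G_M$ which map all three points into the chart. It is open and dense, by Lemma~\ref{dense} and because orbit maps are open. On $\Omega$ put $f(g)=\iota_0(gx,gy,gz)$. Let $\mathcal B$ be the interior of $NHjN$. Given $g_0\in G_M$, choose $g_1\in\Omega\cap\mathcal Bg_0$. Then $\mathcal B^{-1}g_1$ is an open neighbourhood of $g_0$, and $f=f(g_1)$ on its intersection with $\Omega$. So $f$ extends to a locally constant function on the connected group $G_M$, and is constant. We call its value $\iota(x,y,z)$.

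The function $\iota$ is invariant, alternating and bounded by $1$. It satisfies \eqref{coc}, since any four points can be moved into the chart together. It changes sign under the involution, by (G3).

The homomorphism $A\to M$ gives a map $S\to S_M$. It intertwines each vector field of (G2) with one of the same kind on $M$. Hence it intertwines each element of $G$ with an element of $G_M$. We define $\iota_\tau$ as the pullback of $\iota$.

It remains to prove \eqref{ab}, which includes the normalization. We use \eqref{Pi} for constant sequences. Choose a bounded real Borel function $h$ on $X$ such that $e^{ih}x$, $e^{ih}y$ and $e^{ih}z$ stay uniformly away from $1$. Then $\exp(iL(\Pi h))\in G_M$ moves the triple to a triple $(\Pi a,\Pi b,\Pi c)$ of the chart, with $a,b,c\in L^\infty(X,\mu)$. Now $s(\Pi f)=\int\sgn f\,d\mu$ for every real $f\in L^\infty(X,\mu)$, and $\sgn(b-a)+\sgn(c-b)+\sgn(a-c)$ is pointwise the orientation of $(x,y,z)$.
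\end{proof}

Proposition~\ref{unique} will show that $\iota_\tau$ does not depend on $\omega$.

\section{The index of a path}

We begin with an arbitrary cocycle $\iota$. The construction follows the finite-dimensional method of H\"ormander and Duistermaat \cite{Du}.

\begin{lem}\label{loc}
For $x,y\in S$, the function $w\mapsto\iota(x,y,w)$ is locally constant on the set of points transverse to both $x$ and $y$.
\end{lem}

\begin{proof}
By invariance, it suffices to work near a triple $(0,h,\infty)$ with $h\in A$. The points near $\infty$ are the $\bar n(c)^{-1}\infty$ with $c$ small, where $\bar n(c)=jn(c)j$. The flow $\bar n(tc)$ fixes $0$, and $h_t=\bar n(tc)h$ satisfies
$$\dot h_t=P(h_t)c=L(h_t,c)h_t.$$
Since $L(h_t,c)\in\mathfrak h$, we have $h_1=Th$ for some $T\in H$. As $H$ fixes $0$ and $\infty$,
$$\iota(0,h,\bar n(c)^{-1}\infty)=\iota(0,Th,\infty)=\iota(0,h,\infty).\qedhere$$
\end{proof}

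Let $\gamma$ be a continuous path in $S$ from $x$ to $y$. Cut it at points $x=x_0,\dots,x_n=y$ so that the $k$-th piece is everywhere transverse to some point $w_k$.

\begin{pd}\label{path}
For $w\in S$, the number
$$I(\gamma,w)=\sum_{k=1}^n\big(\iota(w,x_k,w_k)-\iota(w,x_{k-1},w_k)\big)$$
does not depend on these choices. It is additive in $\gamma$ and invariant under homotopies with fixed endpoints. If $\gamma$ lifts to a path from $\wt x$ to $\wt y$, then
\begin{equation}\label{m}
m(\wt x,\wt y)=I(\gamma,w)+\iota(x,y,w)
\end{equation}
does not depend on $w$. The function $m$ is alternating and $\wt G$-invariant, and $\delta m(\wt x,\wt y,\wt z)=\iota(x,y,z)$. We call it the \emph{primitive} of $\iota$.
\end{pd}

\begin{proof}
Suppose a piece is transverse to both $w'$ and $w''$. By \eqref{coc},
$$\iota(w,u,w')-\iota(w,u,w'')=\iota(u,w',w'')+\iota(w',w,w'').$$
By Lemma~\ref{loc}, this is constant as $u$ runs along the piece. So the corresponding term of $I$ does not depend on the auxiliary point. Refining the subdivision does not change the sum. This proves independence of the choices, and additivity. A loop transverse to a single point has $I=0$, and cutting a homotopy into small squares gives homotopy invariance.

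Again by \eqref{coc}, $\iota(w,u,w_k)-\iota(w',u,w_k)=\iota(w,u,w')+\iota(w_k,w,w')$. Summing, we obtain
$$I(\gamma,w)-I(\gamma,w')=\iota(w,y,w')-\iota(w,x,w')=\iota(x,y,w')-\iota(x,y,w).$$
So $m$ is well defined. Its properties follow from \eqref{m} and \eqref{coc}.
\end{proof}

\begin{pro}\label{unique}
A cocycle is determined by its values on the triples $(e,y,-e)$. In particular, $\iota_\tau$ is the only cocycle which satisfies \eqref{ab}.
\end{pro}

\begin{proof}
Suppose that $\iota(e,y,-e)=0$ for all $y$, and let $\wt e'$ be a lift of $-e$. Then $m(\wt e,\cdot)-m(\wt e',\cdot)$ is constant. So $m(\wt e,\cdot)$ is invariant under the one-parameter groups which fix $e$, and also under those which fix $-e$. By (G2) these groups generate $\wt G$. Hence $m(\wt e,\cdot)$ is constant, equal to $m(\wt e,\wt e)=0$. Therefore $m=0$ and $\iota=0$.
\end{proof}

In the rest of this section $\iota=\iota_\tau$. For a path lying in $C+iC$, with $C$ abelian, we can take $w$ and the $w_k$ in $C+iC$. By \eqref{ab}, $I$ and $m$ are then the integrals of the same quantities for the circle. For the circle, a positive loop has $I=2$. Consequently
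\begin{equation}\label{growth}
m(\wt e,\rho(a)\wt e)=2\tau(a)+O(1),\qquad\text{uniformly in }a\in A.
\end{equation}

Define the transversality index by
$$\mu(x,w)=1-\lim_{\eps\downarrow0}\iota(w,x,e^{-i\eps}w).$$
By \eqref{ab}, $\mu(x,e)=\mu_x(\{1\})$, and the limit exists for all $w$ by (G1). We have $\mu(x,x)=1$, and $\mu(x,w)=0$ for transverse pairs. The \emph{Maslov index of the path} $\gamma$ with respect to $w$ is
\begin{equation}\label{Mas}
\Mas(\gamma,w)=\tfrac12\big(I(\gamma,w)+\mu(y,w)-\mu(x,w)\big).
\end{equation}
It is defined for every continuous path, and it is additive and homotopy invariant. For a loop it does not depend on $w$. The next proposition shows that it counts the spectrum crossing the point $1$, as in \cite{BF,Me}.

\begin{pro}\label{flow}
Let $0<\eps<2\pi$ and $Z_\eps=\{e^{it}\mid0\le t\le\eps\}$. If no point of $\gamma$ has $e^{i\eps}$ in its spectrum, then
$$\Mas(\gamma,e)=\mu_y(Z_\eps)-\mu_x(Z_\eps).$$
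\end{pro}

\begin{proof}
Take $n=1$ and $w_1=e^{i\eps}e$. For $u$ on $\gamma$, formula \eqref{ab} gives $\iota(e,u,w_1)=2\mu_u(Z_\eps)-1-\mu(u,e)$.
\end{proof}

We now recall the index of \cite{NO}, in the case of the structure group $\Str(E)$. Let $B(x,y)=\id-2\{x,y,\cdot\}+Q(x)Q(y)$ be the Bergman operator, and put
$$d(x,y,z)=B(x,y)B(z,y)^{-1}B(z,x)B(y,x)^{-1}B(y,z)B(x,z)^{-1}.$$
If $x,y,z\in S$ are pairwise transverse, then $d(x,y,z)=\id$. So $t\mapsto d(tx,ty,tz)$, $0\le t\le1$, is a loop in $\Str(E)$. Its class is the Neeb--{\O}rsted index $\mu_{NO}(x,y,z)\in\pi_1(\Str(E))$.

The structure group preserves the set of invertible elements, and polar decomposition retracts this set onto the unitaries. Thus a loop $g_t$ in $\Str(E)$ based at $\id$ gives a loop in $S$, the polar part of $g_te$. Its Maslov index defines a homomorphism
$$\lambda_\tau:\pi_1(\Str(E))\to\rr .$$

\begin{theo}\label{thNO}
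Let $x,y,z\in S$ be pairwise transverse. Let $\gamma_1,\gamma_2,\gamma_3$ be paths from $x$ to $y$, from $y$ to $z$ and from $z$ to $x$, whose concatenation is contractible. Then
\begin{align*}
\lambda_\tau(\mu_{NO}(x,y,z))&=\iota_\tau(x,y,z)\\
&=3+2\big(\Mas(\gamma_1,x)+\Mas(\gamma_2,y)+\Mas(\gamma_3,z)\big).
\end{align*}
\end{theo}

\begin{proof}
By \eqref{m} and \eqref{Mas}, $m(\wt x,\wt y)=2\Mas(\gamma_1,x)+1$, and likewise for the other two paths. The second equality is therefore $\iota_\tau=\delta m$.

Both sides of the first equality are $G$-invariant: the left side is locally constant, and $G$ is connected. Move the triple to $(0,h,\infty)$ with $h$ invertible, and apply $P(|h|^{-1/2})$. We may then assume that
$$(x,y,z)=(-1,\,-ip+iq,\,1)$$
with $p,q$ complementary projections. By \eqref{ab}, $\iota_\tau(x,y,z)=\tau(p)-\tau(q)$.

For $u,v\in\cc p+\cc q$ we have $B(u,v)=P(1-u\circ v^*)$. Hence $d(tx,ty,tz)e=e^{4i\alpha_t}$, where
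$$\alpha_t=\arg(1-t^2x\circ y^*)+\arg(1-t^2y\circ z^*)+\arg(1-t^2z\circ x^*).$$
The path $\alpha_t$ goes from $0$ to $\frac\pi2(p-q)$. So the loop turns once positively on $p$ and once negatively on $q$. Its Maslov index is $\tau(p)-\tau(q)$.
\end{proof}

\section{The classification}

A function $\phi$ on a group is a \emph{quasimorphism} if its defect
$$D(\phi)=\sup|\phi(gh)-\phi(g)-\phi(h)|$$
is finite. It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $n\in\mathbb Z$. We use the following facts from \cite[Chapter 2]{Ca}. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements. It vanishes on any subgroup on which it is bounded. On a product of $g\ge1$ commutators it is bounded by $(2g-1)D(\phi)$. For any quasimorphism $f$, the limit $\lim f(g^n)/n$ is a homogeneous quasimorphism within $D(f)$ of $f$, of defect at most $2D(f)$.

A homogeneous quasimorphism $\phi$ of $\wt G$ is called \emph{odd} if $\phi(g^\theta)=-\phi(g)$. It is called \emph{extremal} if $\phi(\rho(1))=1$ and $D(\phi)\le1$.

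\begin{lem}\label{toqm}
Let $\iota$ be a Maslov index with primitive $m$. Then
$$\phi_\iota(g)=\lim_{n\to\infty}\frac1{2n}\,m(\wt e,g^n\wt e)$$
is an odd extremal quasimorphism. Two Maslov indices give the same quasimorphism if and only if they are equivalent.
\end{lem}

\begin{proof}
Put $f(g)=\frac12m(\wt e,g\wt e)$. Then $f(g)+f(h)-f(gh)=\frac12\iota(e,ge,ghe)$. So $D(f)\le\frac12$ and $D(\phi_\iota)\le1$. The primitive changes sign under the involution, so $\phi_\iota$ is odd. On the circle $\T e$ the index is alternating, $PSL_2(\rr)$-invariant and normalized, so it equals $\ori$. This gives $\phi_\iota(\rho(1))=1$.

If $\iota-\iota'=\delta b$ as in Definition~\ref{defM}, then $b$ vanishes on transverse pairs, and the definitions give $m-m'=b$. Hence $\phi_\iota=\phi_{\iota'}$.

Conversely, suppose that $\phi_\iota=\phi_{\iota'}$. Then $b=m-m'$ is bounded. Changing the lift of $y$ by a loop $\gamma$ adds $I(\gamma,x)-I'(\gamma,x)$ to $b(\wt x,\wt y)$. Iterating the loop shows that this number is zero. So $b$ descends to $S^2$, and $\iota-\iota'=\delta b$.
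\end{proof}

Let $\rot$ be the translation number on $\wt{PSL}_2(\rr)$, normalized to be $1$ on the full rotation. It is a continuous homogeneous quasimorphism. The next lemma adapts the uniqueness argument for finite-dimensional groups \cite{BG,BS}.

\begin{lem}\label{abqm}
Let $C\simeq C(X,\rr)$ be abelian. Every homogeneous quasimorphism $\phi$ of $\mathcal G_C$ has the form $\phi(g)=\int_X\rot(g(\xi))\,d\mu(\xi)$, where $\mu$ is a finite signed Radon measure.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, every element is a product $\rho(a)\exp(L(b))\,n(c)$ with $a,b,c\in C$. The second factor is conjugate to its inverse and the third to its square, so $\phi$ vanishes on both.

The function $a\mapsto\phi(\rho(a))$ is additive. It is bounded near $0$, because a small rotation of $SL_2(\rr)$ is a product of three elementary matrices depending continuously on the angle:
$$\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}=\begin{pmatrix}1&-\tan\frac t2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \sin t&1\end{pmatrix}\begin{pmatrix}1&-\tan\frac t2\\0&1\end{pmatrix}.$$
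So this function is integration against a signed measure $\mu$. The homogeneous quasimorphism $\phi-\int\rot\,d\mu$ vanishes on the three Iwasawa factors. It is therefore bounded, and hence zero.
\end{proof}

\begin{pro}\label{toqt}
If $\phi$ is extremal, then $\tau_\phi(a)=\phi(\rho(a))$ is a quasitrace.
\end{pro}

\begin{proof}
By Lemma~\ref{abqm}, on each abelian subalgebra $\tau_\phi$ is integration against a signed measure of total mass $1$. So $\mu_a$ and $\nu(a)$ are defined, for the moment as signed quantities.

Let $0<\alpha<1$. In $\wt{PSL}_2(\rr)$, the number $\rot(\rho(\alpha)n(t))$ lies in $[0,1]$. It equals $1$ for large positive $t$ and $0$ for large negative $t$. By dominated convergence,
$$\lim_{R\to\infty}\phi\big(\rho(\alpha)n(Ra)\big)=\nu(a)\qquad\text{if }\mu_a(\{0\})=0.$$
The product of $\rho(\frac13)n(Ra)$ and $n(Rb)\rho(\frac13)$ is conjugate to $\rho(\frac23)n(R(a+b))$. Since $D(\phi)\le1$, we obtain
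$$\nu(a)+\nu(b)-\nu(a+b)\le1$$
whenever none of the three measures has an atom at $0$.

For arbitrary $a$ and $b$, apply this to $\eps-a$ and $\eps-b$, and let $\eps\downarrow0$ outside a countable set. As $\nu(\eps-a)\to1-\nu(a)$, the limit is \eqref{W}. Taking $b=a$ in \eqref{W} gives $\nu(a)\ge0$ for all $a$. Hence $\tau_\phi(a)=\int_0^\infty\nu(a-t)\,dt\ge0$ for $a\ge0$.
\end{proof}

It remains to see that $\tau_\phi$ determines $\phi$. There is in general no bound on the number of rotations needed to reach a point of $\wt S$, so the proof of Lemma~\ref{abqm} does not apply. We use an infinitesimal argument instead. It needs no particular bound on the defect.

\begin{theo}\label{rigid}
An odd homogeneous quasimorphism $\psi$ of $\wt G$ which vanishes on $\rho(A)$ is zero.
\end{theo}

\begin{proof}
We write $\approx$ for equality up to an absolute multiple of $D(\psi)$. We give $\wt S$ the length metric induced by the norm. The connected subgroup $\wt K$ with Lie algebra $\mathfrak k$ acts on it transitively by isometries.

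\emph{Step 1: a Lipschitz function on $\wt S$.} Since $\wt S$ is simply connected, the stabilizer of $\wt e$ is connected. By (G2), its elements are products of a translation and an element of the group generated by $\exp\mathfrak h$. The function $\psi$ vanishes on translations, which are conjugate to their squares. It vanishes on the second group by oddness and (G3). So it vanishes on the stabilizer.

For each $\wt y$ choose $g$ with $g\wt e=\wt y$, and put $\beta(\wt y)=\psi(g)$. Then
\begin{equation}\label{beta}
\beta(g\wt y)\approx\psi(g)+\beta(\wt y)\qquad(g\in\wt G,\ \wt y\in\wt S).
\end{equation}
Two points at distance at most $1$ have the form $k\wt e$ and $k\rho(a)\wt e$ with $k\in\wt K$. So $\beta$ takes values at them which agree up to $\approx$.

Lift the power maps of $S$ to $\wt S$ so that they fix $\wt e$. For $k\in\wt K$ and $y=ke$, we have $y^2=Q(y)e=kQ(e)k^{-1}e$. By continuity along a path from the identity to $k$, this gives $(k\wt e)^2=k(k^\theta)^{-1}\wt e$. Since $\psi$ is odd, $\beta(\wt y^2)\approx2\beta(\wt y)$. Hence the limit
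$$F(\wt y)=\lim_{n\to\infty}2^{-n}\beta(\wt y^{2^n})$$
exists, and $F\approx\beta$. Squaring is $2$-Lipschitz, so $F$ is Lipschitz. Also, $F$ is invariant under $\exp\Der(A)$, by \eqref{beta} and because automorphisms commute with powers. We shall prove that $F$ is constant. Then $\psi$ is bounded, and hence zero.

\emph{Step 2: locality.} Let $U\subset\T$ be a nonempty open arc. Let $\wt y_t$ be a path such that $f(y_t)$ is independent of $t$ for every continuous function $f$ which is constant outside $U$. We claim that $F(\wt y_t)$ is constant.

Given $n\ge1$, choose a map $f:\T\to\T$ of degree $n$ which is constant outside $U$. Then $\zeta^n=e^{2\pi ih(\zeta)}f(\zeta)$ for a continuous real function $h$. The path $\rho(-h(y_t))\,\wt y_t^{\,n}$ lifts the constant path $f(y_t)$, so it is constant. By \eqref{beta}, $\beta(\wt y_t^{\,n})\approx\beta(\wt y_0^{\,n})$. Dividing by $n$ proves the claim.

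\emph{Step 3: localized perturbations.} Fix $\wt y$. For $\xi\in\mathfrak k$ put
$$\Lambda(\xi)=\limsup_{\wt y'\to\wt y,\ t\to0}\frac{|F(e^{t\xi}\wt y')-F(\wt y')|}{|t|}.$$
Since $F$ is Lipschitz and $e^{t(\xi+\eta)}=e^{t\xi}e^{t\eta}e^{O(t^2)}$, this is a seminorm on $\mathfrak k$, and $\Lambda(\xi)\le\mathrm{const}\cdot\nm{\xi y}$. It vanishes on $\Der(A)$.

Let $h\in A$, and let $\chi:\T\to\rr$ be continuous and zero near the closure of an open arc $U$. We claim that
\begin{equation}\label{diag}
\Lambda\big(iL(P(\chi(y))h)\big)=0.
\end{equation}
For $y'\in S$ put $h'=P(\chi(y'))h$. Let $p\in A^{**}$ be the spectral projection of $y'$ for the support of $\chi$. Then $y'=y_1+y_0$, where $y_1$ and $y_0$ are unitary in $P(p)E^{**}$ and $P(1-p)E^{**}$ respectively, and $h'\in P(p)A^{**}$. Therefore
$$e^{itL(h')}y'=y_1(t)+y_0,$$
with $y_1(t)$ unitary in $P(p)E^{**}$ and $\nm{y_1(t)-y_1}\le|t|\nm{h'}$. The spectrum of $y_1(t)$ avoids $U$ for $|t|\le t_0$, where $t_0>0$ does not depend on $y'$. By Step 2, $F(e^{itL(h')}\wt y')=F(\wt y')$ for these $t$. Since $h'\to P(\chi(y))h$ as $y'\to y$, and $F$ is Lipschitz, \eqref{diag} follows.

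\emph{Step 4: the off-diagonal part.} Let $\chi:\T\to\rr$ be any continuous function. Put $c=\chi(y)$ and $h_c=(L(c^2)-P(c))h$. We claim that
\begin{equation}\label{off}
\Lambda(iL(h_c))=0.
\end{equation}
By continuity we may assume that $\chi$ is a real trigonometric polynomial.

The operators $L(y)$ and $P(y)$ commute, and $P(y)$ is invertible. So symmetric Laurent polynomials in two variables $u,v$ act on $E$, with $u+v$ acting as $2L(y)$ and $uv$ as $P(y)$. (In an operator algebra, $u$ and $v$ are left and right multiplication by $y$.) By the usual identities for powers of one element, $f(u)+f(v)$ acts as $2L(f(y))$ and $f(u)f(v)$ acts as $P(f(y))$, for every Laurent polynomial $f$. A polynomial which is real on $\T^2$ commutes with the involution, and so preserves $A$.

With $\Delta=\chi(u)-\chi(v)$ we have $h_c=\frac12\Delta^2h$ and, for $b\in A$,
$$[L(b),L(c)]y=\big(L(c\circ y)-L(c)L(y)\big)b=\tfrac14\Delta\,(u-v)\,b.$$
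The Laurent polynomial $R=i(u+v)\Delta/(u-v)$ is symmetric, and real on $\T^2$. Take $b=Rh\in A$. Then
$$[L(b),L(c)]y=\tfrac i4(u+v)\Delta^2h=iL(h_c)y.$$
So $iL(h_c)$ has the same value at $y$ as a derivation, which proves \eqref{off}.

\emph{Step 5.} Choose $\chi_1,\chi_2$ as in Step 3 with $\chi_1^2+\chi_2^2=1$, and put $c_l=\chi_l(y)$. Then $h=\sum_l(P(c_l)h+h_{c_l})$. By \eqref{diag} and \eqref{off}, $\Lambda(iL(h))=0$. This holds for all $h$ and at every point $\wt y$. So $F$ has derivative zero along every curve $t\mapsto\rho(th)\wt y$. By (G1), $F$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have maps $\tau\mapsto\iota_\tau$, $\iota\mapsto\phi_\iota$ and $\phi\mapsto\tau_\phi$ from (i) to (ii), from (ii) to (iii) and from (iii) to (i). They are affine; for the first one this follows from Proposition~\ref{unique}. By \eqref{growth}, their composite is the identity on quasitraces. The second is injective by Lemma~\ref{toqm}. The third is injective by Theorem~\ref{rigid}, applied to a difference. Hence all three are bijective.
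\end{proof}

\begin{cor}\label{MW}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $S$ has a Maslov index;
\item $A$ has a quasitrace;
\item if $\rho(1)^k$ is a product of $g\ge1$ commutators in $\wt G$, then $|k|\le2g-2$.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{main}, and they provide an extremal $\phi$. If $\rho(1)^k=[a,b]$, then $aba^{-1}=\rho(1)^kb$, so $k=0$. If $g\ge2$, we move one commutator to the other side and use that $\rho(1)$ is central. This gives $|k|-1\le2(g-1)-1$, which is (iii).

Conversely, $\rho(1)$ is a product of commutators, because $\wt{PSL}_2(\rr)$ is perfect. By (iii), its stable commutator length is at least $\frac12$. By Bavard duality, this length is the supremum of $\phi(\rho(1))/2D(\phi)$ over homogeneous quasimorphisms of nonzero defect, and the supremum is attained \cite[Theorem 2.70 and Proposition 2.88]{Ca}. So an extremal $\phi$ exists, and Proposition~\ref{toqt} gives (ii).
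\end{proof}

\section{$C^*$-algebras and the finite-dimensional case}

Let $E$ be a unital $C^*$-algebra and $e=1$. Then $S$ is the identity component of the unitary group, and the abelian subalgebras of $A$ are the self-adjoint parts of the commutative unital $C^*$-subalgebras.

A \emph{$1$-quasitrace} is a function $\tau:E\to\cc$ which is linear on commutative $C^*$-subalgebras and satisfies $\tau(a+ib)=\tau(a)+i\tau(b)$ for $a,b\in A$ and $\tau(x^*x)=\tau(xx^*)\ge0$ for $x\in E$. It is a \emph{$2$-quasitrace} if it extends to a $1$-quasitrace on $M_2(E)$. By \cite[II.2.2 and II.3.1]{BH}, the rank function $\rk(x)=\nu(x^*x)$ of a $1$-quasitrace satisfies $\rk(xy)\le\min(\rk x,\rk y)$ and is order preserving on positive elements. Moreover, it is subadditive if and only if $\tau$ is a $2$-quasitrace.

\begin{theo}\label{Cstar}
The quasitraces of $A$ are the restrictions of the $2$-quasitraces of $E$ with $\tau(1)=1$. Hence these $2$-quasitraces classify the Maslov indices on $S$.
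\end{theo}

\begin{proof}
Let $\tau$ be a normalized $2$-quasitrace, and put $x=(a+b)_+$. Then $x^3=x(a+b)x\le x(a_++b_+)x$. Hence $\rk x\le\rk(a_++b_+)\le\rk a_++\rk b_+$, which is \eqref{W}.

Conversely, let $\tau$ be a quasitrace on $A$. The subspace $J$ is invariant under Jordan multiplications and derivations. So $M$ is the self-adjoint part of a $C^*$-algebra $\mathcal M$. On $\mathcal M$ the function $\rk$ is lower semicontinuous and satisfies $\rk(yx)\le\rk x$. It is subadditive, by \eqref{W} and the inequality $(x+y)^*(x+y)\le2(x^*x+y^*y)$. Let $\Gamma$ be the identity component of the group of invertible elements of $\mathcal M$. For $g\in\Gamma$ the map $a\mapsto g^*ag$ belongs to $H$, so $\rk(xg)=\rk x$.

Let $Y_n$ be the set of elements $g(1-q+v)g'$, where $g,g'\in\Gamma$, $q$ is a projection with $\nu(q)\le2^{-n}$, and $v\in q\mathcal Mq$. We show by induction that $Y_n$ is dense. Clearly $Y_0=\mathcal M$. Given an element of $Y_n$, perturb $v$ so that its real part is invertible in $q\mathcal Mq$, using Lemma~\ref{dense}. One of the positive and negative spectral projections of this real part, say $p$, has $\nu(p)\ge\nu(q)/2$. The element $pvp$ has definite real part, so it is connected to $p$ through invertible elements of $p\mathcal Mp$. Row and column operations with pivot $pvp$ show that the perturbed element lies in $Y_{n+1}$.

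For $y=g(1-q+v)g'\in Y_n$ and any $x$,
$$\rk(xy)=\rk\big(xg+xg(v-q)q\big)\le\rk x+2^{-n}.$$
By density and lower semicontinuity, $\rk(xy)\le\rk x$ for all $x,y$. Taking $y=x^*$ gives $\nu(xx^*)\le\nu(x^*x)$, and equality follows by symmetry. Apply this to $x(x^*x-t)_+^{1/2}$ for $t\ge0$. We get $\nu(xx^*-t)=\nu(x^*x-t)$, and so $\tau(xx^*)=\tau(x^*x)$. Thus $\tau$ defines a $1$-quasitrace on $E$ with subadditive rank function, that is, a $2$-quasitrace.
\end{proof}

A unital $C^*$-algebra has a normalized $2$-quasitrace if and only if no matrix algebra over it is properly infinite (Cuntz, Blackadar and Handelman; see \cite[Theorem 1.7]{BR}). If it is exact, every $2$-quasitrace is a trace \cite{Ha}. On the other hand, there is a unital $C^*$-algebra which has a normalized $2$-quasitrace and no tracial state \cite{OA}, \cite[Theorem 2.1]{BR}.

\begin{cor}\label{exotic}
Let $\D$ be the open unit ball of a unital $C^*$-algebra $E$.
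\begin{enumerate}[(i)]
\item A Maslov index exists on $S$ if and only if no matrix algebra over $E$ is properly infinite. This is also equivalent to the Milnor--Wood inequality of Corollary~\ref{MW}.
\item If $E$ is exact, the Maslov indices are classified by the tracial states.
\item There is an $E$ for which $S$ has a Maslov index while $\D$ has no nonzero $G$-invariant $2$-form.
\end{enumerate}
\end{cor}

\begin{proof}
Only (iii) needs a proof. Take $E$ with a normalized $2$-quasitrace and no tracial state. The value at the origin of an invariant real $2$-form is a bounded alternating form, invariant under $x\mapsto uxv$ for $u,v\in S$. By invariance under scalars, it is the imaginary part of a bounded Hermitian form $h$. Differentiating the invariance gives $h(ax,y)=h(x,a^*y)$ and $h(xa,y)=h(x,ya^*)$, first for self-adjoint $a$ and then for all $a\in E$. So $t(x)=h(x,1)$ is a bounded Hermitian functional with $h(x,y)=t(y^*x)=t(xy^*)$. The positive and negative parts of $t$ are traces, hence zero. The form vanishes at the origin, and therefore everywhere.
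\end{proof}

In this example the cocycle $\iota_\tau(g_0e,g_1e,g_2e)$ defines a nonzero class in the bounded cohomology of $G$, because its restriction to $PSL_2(\rr)$ is the orientation class. In finite dimension, by contrast, every continuous bounded class of degree two comes from an invariant $2$-form \cite{BM}.

\begin{re}
Let $A$ be simple and finite-dimensional, of rank $r$. The group $H$ permutes the primitive idempotents transitively. So by Lemma~\ref{basic}, the only quasitrace is $\tau=\operatorname{tr}/r$. By Proposition~\ref{unique}, $r\iota_\tau$ is the index of \cite{Cl}, and by Proposition~\ref{flow}, $r\Mas$ is the index of \cite{Me}. Formulas \eqref{m} and \eqref{Mas} then give the relation (E) of \cite{Me}.
\end{re}

\begin{re}
For the Lagrangian Grassmannian of an infinite-dimensional separable real symplectic Hilbert space, $A$ is the algebra of symmetric operators on a real Hilbert space. All projections of infinite rank and corank are conjugate under the orthogonal group, which is connected. A quasitrace would have to take both values $\frac12$ and $\frac13$ on them. So there is no Maslov index on the whole Grassmannian, and some restriction such as the Fredholm condition of \cite{BF} is unavoidable.
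\end{re}

The sharp bound in Definition~\ref{defM} is what forces Weyl's inequality. Without it, Theorem~\ref{rigid} still shows that an odd homogeneous quasimorphism $\phi$ is determined by the function $a\mapsto\phi(\rho(a))$, but we have not identified the functions which occur.

\begin{pb}
Is every odd homogeneous quasimorphism of $\wt G$ a linear combination of the quasimorphisms attached to quasitraces?
\end{pb}

\end{document}
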